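# A short proof of Li's Springer correspondence for the framed Jordan quiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li proved that the Springer sheaf of the framed Jordan quiver decomposes as $\bigoplus_\lambda \mathrm{IC}(E_\lambda)\otimes V_\lambda$, where the $V_\lambda$ are the irreducible representations of a product of symmetric groups. We give a short proof based on one dimension count and one push–pull computation on the flag variety. It uses no Fourier transform, no simultaneous resolution, no Jordan types and no decomposition theorem. The classical Springer correspondence for $GL_n$ is not assumed, and follows as a special case.

## 1. Introduction

### 1.1. The theorem

Varieties are complex and sheaves have rational coefficients. Fix a vector space $V$ of dimension $n$ and a flag of finite-dimensional vector spaces
$$D=D_1\supsetneq D_2\supsetneq\dots\supsetneq D_m\supseteq 0 .$$
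Strictness is Li's standing hypothesis that $d_i\ne0$ for $i<m$. Fix nonnegative integers $\nu=(\nu_1,\dots,\nu_m)$ with sum $n$, and put
$$E=\operatorname{End}(V)\times\operatorname{Hom}(V,D),\qquad W=S_{\nu_1}\times\dots\times S_{\nu_m}\subseteq S_n .$$

A *refinement* of $\nu$ is a tuple $\alpha=(\alpha^1,\dots,\alpha^m)$, where $\alpha^i$ is a composition of $\nu_i$. List all its parts in order as $\alpha_1,\dots,\alpha_l$, and put
$$W_\alpha=\prod_j S_{\alpha_j}\subseteq W,\qquad k_\alpha=\sum_j\binom{\alpha_j}{2}.$$
Let $\mathcal B_\alpha$ be the variety of flags $F=(V=F_1\supseteq\dots\supseteq F_{l+1}=0)$ with $\dim F_j/F_{j+1}=\alpha_j$. Let $F^{(i)}$ be the member of $F$ of codimension $\nu_1+\dots+\nu_{i-1}$. Define
$$\mathfrak n_F=\{x\in\operatorname{End}(V): xF_j\subseteq F_{j+1}\text{ for all } j\},$$
$$U_F=\{y\in\operatorname{Hom}(V,D): yF^{(i)}\subseteq D_i\text{ for all } i\},$$
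$$X_\alpha=\{(F,x,y): F\in\mathcal B_\alpha,\ x\in\mathfrak n_F,\ y\in U_F\}.$$
Then $X_\alpha$ is a vector bundle over $\mathcal B_\alpha$, and the projection $\pi_\alpha:X_\alpha\to E$ is proper. Put
$$E_\alpha=\pi_\alpha(X_\alpha),\qquad N_\alpha=\dim X_\alpha,\qquad L_\alpha=R\pi_{\alpha*}\mathbb Q[N_\alpha].$$

For complete flags (all $\alpha_j=1$) we drop the subscript and write $\mathcal B,X,\pi,N,L$. Thus $L$ is Li's $L_{\underline 1}$. The number $r=\dim U_F=\sum_i\nu_i\dim D_i$ does not depend on $\alpha$, and $\dim\mathfrak n_F=\dim\mathcal B_\alpha=\binom n2-k_\alpha$. Hence
$$N=n^2-n+r,\qquad N_\alpha=N-2k_\alpha. \tag{1}$$

Let $\Lambda$ be the set of refinements $\lambda$ in which every $\lambda^i$ is a partition. Let $V_\lambda$ be the tensor product of the Specht modules of the $\lambda^i$, labelled so that a one-row partition gives the trivial module. Let $K_{\lambda\alpha}=\prod_iK_{\lambda^i\alpha^i}$ be the product of Kostka numbers.

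**Theorem.** *The complex $L$ is perverse and carries a canonical action of $W$ with the following properties.*

**(a)** *The map $\mathbb Q[W]\to\operatorname{End}(L)$ is an isomorphism.*

**(b)** *The varieties $E_\lambda$, $\lambda\in\Lambda$, are pairwise distinct, and there is a $W$-equivariant isomorphism*
$$L\cong\bigoplus_{\lambda\in\Lambda}\mathrm{IC}(E_\lambda)\otimes V_\lambda .$$

**(c)** *For every refinement $\alpha$,*
$$L_\alpha\cong L^{W_\alpha}\cong\bigoplus_{\lambda\in\Lambda}\mathrm{IC}(E_\lambda)^{\oplus K_{\lambda\alpha}} .$$

Here $\mathrm{IC}(E_\lambda)$ has the trivial local system. Extending scalars to $\mathbb C$ in (b) gives Li's main theorem [Li, Theorem 3.2.6] in its full generality.

### 1.2. Previous proofs

The case $m=1$, $D=0$ is the Springer correspondence for $GL_n$ in the form due to Borho and MacPherson [BM1, BM2]. The case $\dim D=1$, $D_2=0$ is the enhanced nilpotent cone, treated by Achar–Henderson [AH] and Finkelberg–Ginzburg–Travkin [FGT]. Li [Li] proved the general case by Fourier transform.

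Shoji [Sh1, Theorem 8.13] independently proved the unipotent version for a complete flag in $D$ with $D_m=0$; see also the survey [Sh2]. He constructs the action from a Galois covering over a regular semisimple locus and restricts it to the unipotent variety. He describes the supports through an explicit partition of that variety.

Both Li and Shoji therefore pass through a second, non-nilpotent family, and both need a separate geometric study of the supports.

### 1.3. What is new

The decomposition is Li's. The contribution of this note is a proof that needs neither the second family nor the study of supports.

| Task | In [Li] | Here |
|---|---|---|
| Perversity | Dimension count for all flag types | Count for complete flags only (§2) |
| Action of $W$ | Fourier transform, framed Grothendieck resolution, smallness, Galois covering | One push–pull computation (§3) |
| Semisimplicity | Decomposition theorem | Self-duality (§4) |
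| Identifying and distinguishing the summands | Birationality, Jordan types, relevant strata, a count and an induction | The lowest cohomology sheaf (§5) |

The individual devices have precedents.

- The count in §2 is Steinberg's. Its framed form is [Li, Corollary 3.1.2], and we reprove the case we need.
- Testing endomorphisms of the Springer sheaf on $H^*(\mathcal B)$ goes back to [BM1]; see also [AHJR]. In those papers the action has already been constructed, whereas here the test constructs it. Kazhdan and Lusztig [KL] gave a different topological construction of Springer representations.
- The push–pull operators are those of [BGG], and the unframed form of (c) is in [BM2].
- Finiteness of the monodromy for semismall maps is standard [BM2; dCM, §4.2]. Deducing simplicity from self-duality is a familiar argument in representation theory.

### 1.4. What is assumed

We use the Bruhat decomposition and textbook topology: Gysin maps, Euler classes and the Lefschetz fixed point theorem. We also use three general facts.

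**(F1)** A constructible complex $M$ is perverse if and only if $\dim\operatorname{supp}\mathcal H^{-j}M\le j$ for all $j$, and the same holds for its Verdier dual. Perverse sheaves have finite length. The simple ones are the $\mathrm{IC}(Z,\mathcal L)$, where $Z$ is a smooth irreducible locally closed subvariety and $\mathcal L$ is an irreducible local system on $Z$. One may replace $Z$ by any dense open subset. The dual of $\mathrm{IC}(Z,\mathcal L)$ is $\mathrm{IC}(Z,\mathcal L^\vee)$. See [BBD, §2.1 and Théorème 4.3.1].

**(F2)** Let $g:T\to E$ and $g':T'\to E$ be proper maps from smooth connected varieties of dimensions $d$ and $d'$. Adjunction and base change give
$$\operatorname{Hom}\big(Rg_*\mathbb Q[d],\,Rg'_*\mathbb Q[d']\big)\cong H^{BM}_{d+d'}(T\times_ET').$$
See [CG, Lemma 8.6.1].

**(F3)** We have $\mathbb Q[W]=\prod_{\lambda\in\Lambda}\operatorname{End}(V_\lambda)$ and $\dim V_\mu^{W_\alpha}=K_{\mu\alpha}$. Moreover $K_{\lambda\lambda}=1$, and $K_{\mu\lambda}\neq0$ only if each $\mu^i$ dominates $\lambda^i$. See [J, 4.12, 4.13 and 14.1].

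## 2. The dimension count

**Lemma 1.** *The variety $Y=X\times_EX$ has dimension $N$, and has exactly $|W|$ irreducible components of that dimension. Consequently $L$ is a self-dual perverse sheaf, and $\dim\operatorname{End}(L)=|W|$.*

*Proof.* The $GL(V)$-orbits $O_w$ on $\mathcal B\times\mathcal B$ are indexed by $w\in S_n$. For $(F,F')\in O_w$ there is a basis $v_1,\dots,v_n$ with
$$F_j=\langle v_j,\dots,v_n\rangle,\qquad F'_j=\langle v_{w(j)},\dots,v_{w(n)}\rangle .$$
The preimage $Y_w\subseteq Y$ of $O_w$ is a vector bundle over $O_w$ with fibre $(\mathfrak n_F\cap\mathfrak n_{F'})\times(U_F\cap U_{F'})$, so it is irreducible. The Lie algebra of the stabiliser of $(F,F')$ is the direct sum of the diagonal matrices and $\mathfrak n_F\cap\mathfrak n_{F'}$. Hence
$$\dim Y_w=n^2-n+\dim(U_F\cap U_{F'}). \tag{2}$$
By (1) this is at most $N$, with equality exactly when $U_F=U_{F'}$.

Cut $\{1,\dots,n\}$ into consecutive blocks of sizes $\nu_1,\dots,\nu_m$, and let $\beta(j)$ be the index of the block containing $j$. Then
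$$U_F=\{y: y(v_j)\in D_{\beta(j)}\ \forall j\},\qquad U_{F'}=\{y: y(v_{w(j)})\in D_{\beta(j)}\ \forall j\}.$$
Since the $D_i$ are distinct, these spaces agree exactly when $\beta\circ w=\beta$, that is, when $w\in W$. This proves the first assertion, and (F2) gives $\dim\operatorname{End}(L)=|W|$.

If the fibres of $\pi$ over a subvariety $Z$ all have dimension $f$, then
$$\dim Z+2f\le\dim Y=N. \tag{3}$$
A stalk of $\mathcal H^{-j}L=R^{N-j}\pi_*\mathbb Q$ can be nonzero only where $2f\ge N-j$. So its support has dimension at most $j$. Since $X$ is smooth and $\pi$ is proper, $L$ is self-dual. Hence $L$ is perverse. ∎

## 3. The action of $W$

Put $H=H^*(\mathcal B)$. Since $X$ is a vector bundle over $\mathcal B$, the hypercohomology of $L$ is $H$ up to shift. This gives an algebra homomorphism
$$\Gamma:\operatorname{End}(L)\to\operatorname{End}(H).$$

A Hermitian metric on $V$ identifies complete flags with ordered $n$-tuples of orthogonal lines. The group $S_n$ acts freely on $\mathcal B$, on the right, by permuting the lines. The induced left action on $H$ does not depend on the metric. It satisfies $w^*t_j=t_{w(j)}$, where $t_j=c_1(F_j/F_{j+1})$.

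The space $H$ has dimension $n!$ and lies in even degrees. By the Lefschetz fixed point theorem, every $w\ne1$ has trace zero on $H$. Therefore
$$\rho(w)=\operatorname{sgn}(w)\,w^*$$
makes $H$ the regular representation of $S_n$.

**Lemma 2.** *The map $\Gamma$ is an isomorphism from $\operatorname{End}(L)$ onto $\rho(\mathbb Q[W])\cong\mathbb Q[W]$. For the resulting action of $W$ on $L$, we have $L^{W_\alpha}\cong L_\alpha$ for every refinement $\alpha$.*

*Proof.* Fix $\alpha$, and put $k=k_\alpha$ and $e_\alpha=|W_\alpha|^{-1}\sum_{w\in W_\alpha}w$.

*Step 1: an idempotent with image $L_\alpha$.* Write $F\mapsto\bar F$ for the projection $\mathcal B\to\mathcal B_\alpha$. Its fibre $\Phi$ is a product of complete flag varieties, of dimension $k$ and Euler characteristic $|W_\alpha|$. Since $\mathfrak n_{\bar F}\subseteq\mathfrak n_F$ and $U_{\bar F}=U_F$, we have maps over $E$
$$X_\alpha\xleftarrow{\ q\ }C=\mathcal B\times_{\mathcal B_\alpha}X_\alpha\xrightarrow{\ \iota\ }X .$$
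Here $q$ is a fibre bundle with fibre $\Phi$, and $\iota$ is the inclusion of a subbundle of corank $k$.

The normal bundle of $\iota$ is the pullback from $\mathcal B$ of $\mathfrak n_F/\mathfrak n_{\bar F}$. Its Euler class is
$$\Delta=\prod(t_{j'}-t_j),$$
where the product runs over the pairs $j<j'$ in a common block of $\alpha$. The trace form identifies $\mathfrak n_F/\mathfrak n_{\bar F}$ with the cotangent bundle along the fibres of $\mathcal B\to\mathcal B_\alpha$. Hence
$$c:=\int_\Phi\Delta=(-1)^k|W_\alpha|\ne0 .$$

Pullback along $q$, followed by the Gysin map of $\iota$, defines a morphism $a:L_\alpha\to L$. Restriction along $\iota$, followed by integration along $q$, defines $b:L\to L_\alpha$. Both have degree zero by (1).

The Gysin map of $\iota$ followed by restriction is multiplication by $\Delta$. Thus $ba$ is obtained by applying $R\pi_{\alpha*}[N_\alpha]$ to
$$\mathbb Q_{X_\alpha}\longrightarrow Rq_*\mathbb Q_C\xrightarrow{\ \Delta\ }Rq_*\mathbb Q_C[2k]\xrightarrow{\ \int\ }\mathbb Q_{X_\alpha}.$$
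On every stalk this composite is multiplication by $c$, so $ba=c$. Therefore $p_\alpha=c^{-1}ab$ is an idempotent endomorphism of $L$ with image isomorphic to $L_\alpha$.

*Step 2: $\Gamma(p_\alpha)=\rho(e_\alpha)$.* Identify the cohomology of each vector bundle with that of its base, and write $q$ also for $\mathcal B\to\mathcal B_\alpha$. The operator $p=\Gamma(p_\alpha)$ is
$$p(h)=c^{-1}\Delta\cdot q^*q_*h,$$
where $q_*$ is integration along the fibres.

For $w\in W_\alpha$ we have $q\circ w=q$ and $w^*\Delta=\operatorname{sgn}(w)\Delta$. Hence $\rho(w)p=p$. Since $\int_\Phi\Delta\ne0$, the map $w$ has degree $\operatorname{sgn}(w)$ on each fibre. Hence $q_*w^*=\operatorname{sgn}(w)q_*$, which gives $p\rho(w)=p$.

It follows that $\rho(e_\alpha)-p$ is an idempotent. The trace of $\rho(e_\alpha)$ is $n!/|W_\alpha|$, because $\rho$ is the regular representation. By Step 1 the trace of $p$ is $\dim H^*(\mathcal B_\alpha)$, which is also $n!/|W_\alpha|$. An idempotent of trace zero vanishes, so $p=\rho(e_\alpha)$.

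*Step 3: counting dimensions.* Each adjacent transposition $s\in W$ satisfies $W_\alpha=\{1,s\}$ for some $\alpha$, and then $\rho(s)=\Gamma(2p_\alpha-1)$. These transpositions generate $W$. So the image of $\Gamma$ contains $\rho(\mathbb Q[W])$, which has dimension $|W|$.

By Lemma 1, $\Gamma$ is therefore an isomorphism onto this algebra. Under the resulting identification $p_\alpha=e_\alpha$, so $L_\alpha\cong L^{W_\alpha}$. ∎

This proves part (a) of the Theorem. The action is canonical: it is the unique action of $W$ on $L$ that induces $\rho$ on hypercohomology.

## 4. The isotypic pieces are simple

By Lemma 2 and (F3), $\operatorname{End}(L)=\prod_\lambda\operatorname{End}(V_\lambda)$. Let $P_\lambda$ be the image of a rank-one idempotent of the factor $\operatorname{End}(V_\lambda)$. Matrix units give a $W$-equivariant decomposition
$$L\cong\bigoplus_{\lambda\in\Lambda}P_\lambda\otimes V_\lambda,\qquad\text{with}\quad \dim\operatorname{Hom}(P_\lambda,P_\mu)=\delta_{\lambda\mu}. \tag{4}$$

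**Lemma 3.** *Each $P_\lambda$ is simple.*

The decomposition theorem would give this at once from (4). The following argument avoids it.

*Proof.* Let $A=\mathrm{IC}(Z,\mathcal L)$ be a simple quotient of $P_\lambda$, hence of $L$, and put $z=\dim Z$. We first show that $A$ is self-dual.

The kernel $M$ of $L\twoheadrightarrow A$ is perverse. So in the exact sequence
$$\mathcal H^{-z}L\to\mathcal H^{-z}A\to\mathcal H^{1-z}M,$$
the last sheaf has support of dimension less than $z$. After shrinking $Z$, we may therefore assume that $\mathcal R=(R^{N-z}\pi_*\mathbb Q)|_Z$ is a local system surjecting onto $\mathcal L$. We may also assume that the fibres of $\pi$ over $Z$ have constant dimension $f$.

Since $\mathcal R\ne0$, we have $N-z\le2f$, and (3) forces equality. Thus each stalk of $\mathcal R$ is the top cohomology of a fibre. It has a basis dual to the fundamental classes of the $f$-dimensional irreducible components.

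The components of the geometric generic fibre are defined over a finite extension of $\mathbb C(Z)$. After shrinking $Z$, they spread out over a finite étale cover, and integration over them trivialises $\mathcal R$ on that cover. So $\mathcal R$ and its quotient $\mathcal L$ have finite monodromy. A rational representation of a finite group carries an invariant positive definite form. Hence $\mathcal L\cong\mathcal L^\vee$, and $A$ is self-dual.

Dualising $L\twoheadrightarrow A$ now gives an embedding $A\hookrightarrow L$. For some projection $L\to P_\mu$ in (4), the composite
$$P_\lambda\twoheadrightarrow A\hookrightarrow L\to P_\mu$$
is nonzero. By (4), $\mu=\lambda$ and the composite is a nonzero scalar. So $P_\lambda\to A$ is injective, and $P_\lambda\cong A$. ∎

## 5. End of the proof

Take $W_\alpha$-invariants in (4). Lemma 2 and (F3) give
$$L_\alpha\cong\bigoplus_{\mu\in\Lambda}P_\mu^{\oplus K_{\mu\alpha}}. \tag{5}$$
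In particular, each $P_\mu$ is a summand of $L_\mu$. So $P_\mu$ is supported in $E_\mu$ and has no cohomology sheaves in degrees below $-N_\mu$.

Fix $\lambda\in\Lambda$, and suppose $\mu\ne\lambda$ and $K_{\mu\lambda}\ne0$. Then $\mu$ dominates $\lambda$ componentwise, so it is obtained from $\lambda$ by repeatedly moving a box to a row at least as long as its own. Each move strictly increases $k$. Hence $N_\mu<N_\lambda$ by (1), and $\mathcal H^{-N_\lambda}P_\mu=0$. Now (5) gives
$$\mathcal H^{-N_\lambda}P_\lambda\;\cong\;\mathcal H^{-N_\lambda}L_\lambda\;=\;R^0\pi_{\lambda*}\mathbb Q\;\supseteq\;\mathbb Q_{E_\lambda}.$$

So the support of $P_\lambda$ is exactly $E_\lambda$. By Lemma 3, on a smooth dense open subset of $E_\lambda$ the complex $P_\lambda$ is an irreducible local system placed in a single degree. By the last display, this local system contains the constant sheaf $\mathbb Q$, and so equals it. Therefore
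$$P_\lambda\cong\mathrm{IC}(E_\lambda).$$

The $P_\lambda$ are pairwise non-isomorphic by (4), so the $E_\lambda$ are pairwise distinct. Now (4) is part (b), and (5) together with Lemma 2 is part (c). The Theorem is proved. ∎

## 6. Complements

Two companion results of Li follow directly.

**Corollary 1** ([Li, Theorem 3.2.8]). *The convolution algebra $H^{BM}_{2N}(Y,\mathbb C)$ is isomorphic to $\mathbb C[W]$. The classes $[\overline{Y_w}]$, $w\in W$, form a basis.*

*Proof.* The isomorphism (F2) identifies convolution with composition [CG, Theorem 8.6.7]. Apply Lemmas 1 and 2. ∎

**Corollary 2** ([Li, Corollary 3.2.7]). *Let $\nu$ vary with $n$ fixed. The simple summands of the $L_\alpha$ are the $\mathrm{IC}(E_\lambda)$, where $\lambda$ runs over all $m$-tuples of partitions of total size $n$. They are pairwise non-isomorphic.*

*Proof.* It remains to show that $\operatorname{Hom}(L,L')=0$ when $L'$ is attached to $\nu'\ne\nu$. Use primes for the objects attached to $\nu'$.

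Formula (2) applies to $X\times_EX'$, with $U'_{F'}$ in place of $U_{F'}$. An equality $U_F=U'_{F'}$ would give $\beta\circ w=\beta'$, hence $\nu=\nu'$. So these subspaces are distinct, and their intersection has dimension less than $(r+r')/2$. Thus $2\dim(X\times_EX')<N+N'$, and (F2) gives the vanishing. ∎

**Remark (comparison with Li's action).** Up to an automorphism of $L$, our action is the only action of $W$ satisfying $L^{W_\alpha}\cong L_\alpha$ for all $\alpha$. Indeed, for any such action, let $M_\mu$ be the multiplicity space of $\mathrm{IC}(E_\mu)$. Then (5) gives $\dim M_\mu^{W_\alpha}=K_{\mu\alpha}$ for all $\alpha$. Since the Kostka matrix is unitriangular, $M_\mu\cong V_\mu$.

The action in [Li, §3.3] has this property by its construction. There the Fourier transforms of $L$ and $L_\alpha$ are the intermediate extensions attached to a $W$-covering and to its quotient by $W_\alpha$. So the two actions are isomorphic, with the same labelling of the $V_\lambda$. This comparison is not used in the proof above.
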